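\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\uH}{\underline{H}}

\begin{document}

\title{The High-SNR Capacity of Fading Multiaccess Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the $K$-user ergodic fading multiaccess relay channel (MARC) with an orthogonal half-duplex relay is studied in the regime where the SNR of each link grows as its own power of a common parameter. For all positive exponents outside finitely many hyperplanes, and uniformly in the rate of the relay link, the sum-capacity is found in closed form up to an error that tends to zero. MARCs fall into three types. In the first, a relay that decodes a sum of lattice points attains the cutset bound. In the second, the cutset bound can be loose and the optimal relay time-shares between lattice decoding and compression. In the third, the cutset bound can be loose and compression alone is optimal. The entire capacity region is found when at most one user is heard better by the destination than by the relay. The converse holds for arbitrary codes. It shows that the relay can forward less noise than a compressor only if every user gives up signal entropy at the noise level of the relay, and it gives the exact exchange rate. As a consequence, the worst-case gap between the cutset bound and the sum-capacity of an orthogonal Gaussian MARC is exactly one bit per use of the source channel. Finally, the capacity results are extended to full-duplex MARCs.
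\end{abstract}

\begin{IEEEkeywords}
Multiple-access relay channel (MARC), ergodic capacity, compress-and-forward, lattice codes, entropy power inequality.
\end{IEEEkeywords}

\section{Introduction}

Relays can raise the rates and extend the coverage of wireless uplinks \cite{CEG,KGG}. The basic model of such an uplink is the multiaccess relay channel (MARC) \cite{KvW}, in which several users share one relay and one destination. The relay may decode the messages (\textit{decode-and-forward}, DF) or describe its noisy observation (\textit{compress-and-forward}, CF) \cite{CEG}. It may also decode a sum of lattice codewords (\textit{compute-and-forward}) \cite{NCL,NG}.

We consider the ergodic fading orthogonal MARC of Sankar, Liang, Mandayam, and Poor \cite{SLMP}. Those authors found the best DF power policies. They also showed that DF meets the cutset bound when the users are clustered with the relay and the links into the destination are the bottleneck. They asked what the relay should do in the other topologies, and how far the achievable rates are from the cutset bound.

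Later work has bracketed the answers. Compression schemes come within a constant of the cutset bound \cite{ADT,NNC,GHK}, and for one orthogonal relay the constant is one bit per complex symbol. Compute-and-forward improves on CF and DF for some gains, either alone \cite{ESZV} or combined with compression \cite{AZ}. In the other direction, the cutset bound is loose for the single-user Gaussian relay channel \cite{WO,WBO,EGN}, but the improved bounds are not known to be achievable. CF is known to be optimal for some modulo-additive channels \cite{ARY}, and for a class of networks whose relays are denied the codebooks \cite{AZCS}. To our knowledge, the capacity of a Gaussian MARC has not been determined, even asymptotically, in any case where it falls short of the cutset bound.

We determine it in the regime of \cite{ETW}, in which each link has its own SNR exponent. That regime is normally used to find the pre-log of capacity. Here we also find the constant term. Let $A$ and $B$ be the values, in nats, of the cuts at the destination and at the users. Up to a vanishing error, the sum-capacity is $\min\{A,B\}$ for one type of topology and $-\log(e^{-A}+e^{-B})$ for another. For the remaining type it equals $A$ for slow relay links, $(A+B)/2-\log 2$ for intermediate links, and $-\log(e^{-A}+e^{-B})$ for fast links. In the intermediate range, neither the CF rate nor the lattice rate nor the cutset bound equals capacity.

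The mechanism is as follows. A relay that compresses spends part of its link on its own noise. It can avoid this if the users transmit near a common lattice, but each user must then leave empty space between the lattice points. This costs nothing in a cut where other signals fill that space, and it costs rate in a cut where they do not. Our converse shows that every code faces the same choice, at the same price.

Several ingredients are borrowed. The noise forwarded by the relay is also the key quantity in \cite{WO,WBO}. We bound it with Courtade's strengthened entropy power inequality \cite{Cou}, and we use the submodularity of the entropy of sums \cite{Mad}. Decoding a lattice sum is from \cite{NCL,NG}, and placing a Gaussian layer at the noise level of another receiver is in the spirit of \cite{ETW}.

The paper is organized as follows. Section \ref{sec:model} gives the model, a classification of topologies, and the known results we need. Section \ref{sec:inner} develops inner bounds. Section \ref{sec:outer} develops outer bounds and the capacity theorems, and illustrates them. Section \ref{sec:fd} treats full-duplex relays. Section \ref{sec:end} lists what remains open.

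\section{Channel Model and Preliminaries}\label{sec:model}

\subsection{Orthogonal Half-Duplex MARC}

Let $\cK=\{1,\ldots,K\}$, $K\ge2$, be the set of users. They transmit on channel 1, which occupies a fraction $\theta$ of the bandwidth. On this channel the relay and the destination receive
\begin{equation}
Y_r=\sum_{k\in\cK}H_{r,k}X_k+Z_r,\qquad Y_d=\sum_{k\in\cK}H_{d,k}X_k+Z_d,
\end{equation}
where the noises are independent and $\CN(0,1)$. Each user has power at most one, averaged over time, messages, and fading. Other constants, including $\theta$, are absorbed into the gains. The gains are
\begin{equation}
H_{r,k}=\rho^{\alpha_k/2}F_{r,k},\qquad H_{d,k}=\rho^{\beta_k/2}F_{d,k},\qquad \alpha_k,\beta_k>0 .
\end{equation}
The fading variables $F$ are i.i.d.\ over time and have a fixed joint law with $\E\,|\log|F||<\infty$ for each entry. They may be Rayleigh, mutually dependent, or constant. All nodes know the current state. Our outer bounds hold even if they know the whole state sequence $\uH$.

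Rates are in nats per use of channel 1. The relay transmits on an orthogonal channel 2, whose ergodic capacity in these units is $C_0$. Let $J$ be everything the destination receives on channel 2 during a code of length $n$. Given $\uH$, the variable $J$ depends on the other signals only through $Y_r$, and $I(Y_r;J|\uH)\le nC_0$.

We write $\cC$ for the capacity region, $C_{\rm sum}$ for the sum-capacity, and $R_\cS=\sum_{k\in\cS}R_k$. The symbol $\Ent(\cdot)$ denotes discrete, differential, or mixed entropy. Products of gains and vectors are taken symbol by symbol. All $o(1)$ terms refer to $\rho\to\infty$ and are uniform in $C_0$.

We assume throughout that the exponents are \textit{generic}: no nontrivial combination of the $\alpha_k$ and $\beta_k$ with coefficients in $\{0,\pm1\}$ vanishes. Define
\begin{equation}
V_k=H_{r,k}X_k,\quad g_k=\frac{H_{d,k}}{H_{r,k}},\quad \gamma_k=\beta_k-\alpha_k,\quad \ell_{r,k}=\E\log|H_{r,k}|^2,\quad \ell_{d,k}=\E\log|H_{d,k}|^2 .
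\end{equation}
Thus $Y_r=\sum_kV_k+Z_r$ and $Y_d=\sum_kg_kV_k+Z_d$. User $k$ is \textit{far} (from the relay) if $\gamma_k>0$, and \textit{near} otherwise.

\subsection{Cuts and Exposed Users}

\begin{definition}\label{def:cuts}
Each nonempty $\cS\subseteq\cK$ defines two cuts.
\begin{enumerate}
\item The \textit{direct cut} separates $\cS$ and the relay from the destination. Let $k\in\cS$ have the largest $\beta_k$, and put $A_\cS=\ell_{d,k}+C_0$. User $k$ is \textit{exposed} in this cut if $\gamma_k>0$ and $\gamma_k>\beta_i$ for all $i\in\cS\setminus\{k\}$.
\item The \textit{joint cut} separates $\cS$ from both receivers. If $|\cS|\ge2$, let $(j,k)$ be the ordered pair of distinct users in $\cS$ that maximizes $\alpha_j+\beta_k$. Put $B_\cS=\ell_{r,j}+\ell_{d,k}$ and $\mu_\cS=1$. User $k$ is \textit{exposed} if $\gamma_k>0$ and $\gamma_k>\max\{\beta_i,\alpha_i+\gamma_j\}$ for all $i\in\cS\setminus\{j,k\}$.

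If $\cS=\{j\}$ with $j$ near, then $B_\cS=\ell_{r,j}$, $\mu_\cS=1$, and no user is exposed. If $\cS=\{k\}$ with $k$ far, then $B_\cS=\ell_{d,k}$, $\mu_\cS=0$, and $k$ is exposed.
\end{enumerate}
Let $e_\cS$ and $e'_\cS$ be $1$ if the direct and the joint cut, respectively, have an exposed user, and $0$ otherwise.
\end{definition}

Up to $o(1)$, $A_\cS$ and $B_\cS$ are the cutset bounds of \cite{SLMP}. A user is exposed when the receivers beyond the cut can estimate $V_k$ with an error far below the noise of the relay.

The optimality of the pair $(j,k)$ gives, for all $i\in\cS\setminus\{j,k\}$,
\begin{equation}\label{eq:pair}
\gamma_j<\gamma_k,\quad -\gamma_k<\alpha_j,\quad \alpha_i<\alpha_j,\quad \beta_i<\beta_k,\quad \alpha_i+\gamma_j<\beta_k,\quad \beta_i-\gamma_k<\alpha_j .
\end{equation}
A user $k$ that is exposed in the direct cut is also exposed in the joint cut. Indeed, $\beta_k>\beta_i$ and $\alpha_k+\beta_i<\beta_k$ for all other $i$, so $k$ is the second member of the optimal pair. Moreover, $\alpha_i+\gamma_j<\beta_j<\gamma_k$. Hence there are three possibilities for $\cS=\cK$.

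\begin{definition}
A MARC is of \textit{type I}, \textit{II}, or \textit{III} if $(e_\cK,e'_\cK)$ equals $(0,0)$, $(0,1)$, or $(1,1)$, respectively.
\end{definition}

Let $b(u)=-\log(1-e^{-u})$ for $u>0$. For real $\epsilon$, let $\cR(\epsilon)$ be the set of nonnegative rate tuples for which there are $a,\Delta\ge0$ with $a+\Delta>0$ such that, for all nonempty $\cS$,
\begin{align}
R_\cS&\le A_\cS-a-e_\cS\Delta+\epsilon,\label{eq:R1}\\
R_\cS&\le B_\cS-\mu_\cS\, b(a+\Delta)-e'_\cS\Delta+\epsilon.\label{eq:R2}
\end{align}
Here $a$ will measure the noise forwarded by the relay, and $\Delta$ the entropy given up by the users.

\subsection{Known Results}

The following is CF with joint decoding, applied to blocks of $m$ symbols with the states included in the outputs. It extends to continuous alphabets by the usual discretization \cite{EK}.

\begin{proposition}[{\cite[Th.~1]{NNC}, \cite[Th.~2]{AZCS}}]\label{prop:cf}
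Let $Q$ be a time-sharing variable. Given $Q$, let $T_1,\ldots,T_K$ be independent of each other and of the states. Let each symbol of $X_k$ be a function of $T_k$, $Q$, and the current state, meeting the power constraint. Let $\hat Y$ be generated from $(Y_r,\uH,Q)$. Then $\cC$ contains every nonnegative tuple with $R_\cS\le\min\{f_1(\cS),f_2(\cS)\}$ for all nonempty $\cS$, where
\begin{align}
mf_1(\cS)&=I(T_\cS;Y_d|T_{\cS^c},\uH,Q)+mC_0-I(Y_r;\hat Y|T_\cK,Y_d,\uH,Q),\label{eq:f1}\\
mf_2(\cS)&=I(T_\cS;\hat Y,Y_d|T_{\cS^c},\uH,Q).
\end{align}
\end{proposition}

\begin{lemma}\label{lem:poly}
Under the same conditions, $C_{\rm sum}\ge\min\{f_1(\cK),f_2(\cK)\}$.
\end{lemma}

\begin{IEEEproof}
Let $mf_0(\cS)$ be the first term in \eqref{eq:f1}. Both $f_0$ and $f_2$ are polymatroid rank functions, $f_2\ge f_0$, and $f_1-f_0$ is constant. If this constant is negative, ignoring the relay achieves $f_0(\cK)>f_1(\cK)$. Otherwise $f_1$, with $f_1(\emptyset)=0$, is also a polymatroid rank function. By the intersection theorem \cite[Cor.~46.1c]{Sch}, as used in \cite{SLMP}, the largest sum-rate is then $\min_\cS[f_1(\cS)+f_2(\cS^c)]$. For $\cS\ne\emptyset$, subadditivity gives $f_1(\cS)+f_2(\cS^c)\ge f_1(\cS)+f_0(\cS^c)\ge f_1(\cK)$.
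\end{IEEEproof}

\begin{proposition}[{\cite[Th.~2]{Cou}}]\label{prop:epi}
Let $Y=X+Z$ in $\mathbb{C}^n$, where $Z\sim\CN(0,\sigma^2I)$ is independent of $X$. If $X\to Y\to U$ is a Markov chain, then
\begin{equation}
e^{[\Ent(Y)-I(X;U)]/n}\ \ge\ e^{[\Ent(X)-I(Y;U)]/n}+\pi e\sigma^2 .
\end{equation}
The same holds with the hypotheses and all terms conditioned on a further random variable.
\end{proposition}

For a lattice $\Lambda$, let $q_\Lambda$ map a vector to its nearest lattice point. The next lemma follows from Poltyrev's theorem \cite{Pol}; the details are in the Appendix.

\begin{lemma}\label{lem:lat}
For all $c,\delta>0$ there are $m$, $L>0$, and a lattice $\Lambda\subset\mathbb{C}^m$ containing $L\mathbb{Z}[\mathrm{i}]^m$ with the following properties. Its covolume $v$ satisfies $\log v\le m(\log\pi ec+\delta)$, and $\Ent(q_\Lambda(W))\le\delta m$ for $W\sim\CN(0,cI)$.
\end{lemma}

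\section{Orthogonal MARC: Inner Bounds}\label{sec:inner}

Fix $u>0$ and $\delta\in(0,1/2)$. Put $s=1/(e^u-1)$, so that
\begin{equation}
\log(1+s)=b(u),\qquad \log(1+1/s)=u .
\end{equation}
We describe two modes of operation. The constants in $O(\delta)$ depend only on $K$.

Let $\eta>0$ be the smallest modulus of a nontrivial $\{0,\pm1\}$-combination of the exponents. Call a state \textit{typical} if $|\log|F|^2|\le(\eta/10)\log\rho$ for every entry. Call a block typical if all its states are. In typical states, any product or quotient of at most five distinct gains tends uniformly to $0$ or $\infty$, according to the sign of its exponent. Since $\log|F|$ is integrable, an atypical block has probability $o(1/\log\rho)$, and such blocks contribute $o(1)$ to each $\ell_{r,k}$ and $\ell_{d,k}$. We may therefore bound the positive terms of $f_1$ and $f_2$ by zero in atypical blocks and study typical blocks only.

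\textit{Compression mode}: Each user sends i.i.d.\ $\CN(0,1-\delta)$ symbols, and $\hat Y$ is $Y_r$ plus independent $\CN(0,s)$ noise. The last term in \eqref{eq:f1} is $mu$. For a joint cut with $|\cS|\ge2$, users $j$ and $k$ alone give, per symbol, at least
\[
\log\frac{(1-\delta)^2\,|H_{r,j}H_{d,k}|^2\,|1-g_j/g_k|^2}{1+s},
\]
and $g_j/g_k\to0$. In every other cut we use the single link named in Definition \ref{def:cuts}. Thus, up to $O(\delta)+o(1)$,
\begin{equation}\label{eq:modeC}
f_1(\cS)\ge A_\cS-u,\qquad f_2(\cS)\ge B_\cS-\mu_\cS b(u).
\end{equation}

\textit{Lattice mode}: Choose a user $k_0$. Put $s_{k_0}=s$, $s_k=\delta$ for $k\ne k_0$, and $c=1+\sum_ks_k$. Take $\Lambda$ from Lemma \ref{lem:lat}. The variable $T_k$ consists of three independent parts:
\[
\tilde X_k\sim\CN(0,(1-\delta)I),\qquad N_k\sim\CN(0,s_kI),\qquad U_k\text{ uniform on }\Lambda/L\mathbb{Z}[\mathrm{i}]^m .
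\]
User $k$ rounds $\tilde V_k=H_{r,k}\tilde X_k$ to the nearest point $\lambda_k$ of the coset $U_k$, and transmits so that
\begin{equation}
V_k=\lambda_k+N_k .
\end{equation}
The rounding is done symbol by symbol, so it uses only the current state. It moves each symbol by at most $L$. Users are silent in atypical states, so the power constraint holds for large $\rho$. The relay sets $\hat Y=q_\Lambda(Y_r)$ in typical blocks and makes $\hat Y$ constant in the others.

Fix the states of a typical block, and let $\langle\cdot\rangle$ denote an average over its symbols. With $\lambda=\sum_k\lambda_k\in\Lambda$ we have $\hat Y=\lambda+q_\Lambda(W)$, where $W=\sum_kN_k+Z_r\sim\CN(0,cI)$. Hence
\begin{equation}\label{eq:clean}
I(Y_r;\hat Y|T_\cK,Y_d)\le\delta m,\qquad \Ent(\lambda|\hat Y)\le\delta m .
\end{equation}
The point $\lambda_k$ determines $U_k$, which has $L^{2m}/v$ values. It also confines $\tilde V_k$ to a cube of volume $L^{2m}$. Therefore
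\begin{equation}\label{eq:Hlam}
\Ent(\lambda_k)\ge\Ent(U_k)+I(\tilde V_k;\lambda_k|U_k)\ge\Ent(\tilde V_k)-\log v\ge m\big[\langle\log|H_{r,k}|^2\rangle-\log c-O(\delta)\big].
\end{equation}
The next lemma, proved in the Appendix, says that the lattice structure costs entropy at the destination only when a user is exposed.

\begin{lemma}\label{lem:fill}
Consider a direct cut with $g=0$, or a joint cut with $|\cS|\ge2$ and $g=g_j$. Let $k$ be as in Definition \ref{def:cuts}, and let
\[
Y'=\sum_{i\in\cS}\big[(g_i-g)\lambda_i+g_iN_i\big]+Z_d .
\]
Then, uniformly over typical blocks,
\[
\tfrac1m\Ent(Y')\ge\log\pi e+\langle\log|H_{d,k}|^2\rangle-1\{k\text{ is exposed}\}\log(c/s_k)-O(\delta)-o(1).
\]
\end{lemma}

For a direct cut, $I(T_\cS;Y_d|T_{\cS^c})=\Ent(Y')-m\log\pi e$. For a joint cut with $|\cS|\ge2$, the vector $Y'$ equals $Y_d-g_j\lambda$ up to a function of $T_{\cS^c}$, and it does not involve $\lambda_j$. Using \eqref{eq:clean},
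\begin{align*}
I(T_\cS;\hat Y,Y_d|T_{\cS^c})&\ge\Ent(\lambda,Y'|T_{\cS^c})-m\log\pi e-\delta m\\
&\ge\Ent(Y')+\Ent(\lambda_j)-m\log\pi e-\delta m .
\end{align*}
For a single near user $j$, the left side is at least $\Ent(\lambda_j)-\delta m$. For a single far user, it is at least the mutual information of the direct cut. Note that $\log c\le b(u)+K\delta$ and $\log(c/s)\le u+K\delta$. Thus, up to $O(\delta)+o(1)$, in every cut where no user other than $k_0$ is exposed,
\begin{equation}\label{eq:modeL}
f_1(\cS)\ge A_\cS-e_\cS u,\qquad f_2(\cS)\ge B_\cS-\mu_\cS b(u)-e'_\cS u .
\end{equation}

\begin{theorem}\label{th:inner}
Let $\epsilon>0$. The following holds for all large $\rho$, every $C_0$, every user $k_0$, and all $a,\Delta\ge0$ with $a+\Delta>0$. There is a choice of variables in Proposition \ref{prop:cf} such that
\[
f_1(\cS)\ge A_\cS-a-e_\cS\Delta-\epsilon,\qquad f_2(\cS)\ge B_\cS-\mu_\cS b(a+\Delta)-e'_\cS\Delta-\epsilon
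\]
in every cut where no user other than $k_0$ is exposed.
\end{theorem}

\begin{IEEEproof}
Put $u=a+\Delta$. Use the compression mode in a fraction $a/u$ of the blocks and the lattice mode in the remaining fraction $\Delta/u$. Averaging \eqref{eq:modeC} and \eqref{eq:modeL} gives the claim for this $u$, once $\delta$ is small.

For uniformity in $u$, first raise $a$ by at most $\delta$ so that $u$ is a multiple of $\delta$. Next, fix a multiple $u_1$ of $\delta$ with $b(u_1)\le\delta$. If $u>u_1$, scale $a$ and $\Delta$ down so that $u=u_1$. Each step lowers the bounds by at most $\delta$, and only finitely many values of $u$ remain.
\end{IEEEproof}

\section{Outer Bounds}\label{sec:outer}

Fix any code of length $n$. All entropies and mutual informations in this section are conditioned on $\uH$. Given $\uH$, the inputs are independent. Their second moments $p_{k,\nu}$ at time $\nu$ satisfy $\frac1n\sum_\nu\E\,p_{k,\nu}\le1$. The $o(1)$ terms below are uniform over codes and block lengths.

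Let $Z_x$ denote a fresh $\CN(0,xI)$ vector. Fix a small $t\in(0,1)$ and a large $\tau$. With $V=\sum_kV_k$, define
\begin{equation}
a=\tfrac1nI(Y_r;J|X_\cK),\qquad \Delta=\tfrac1n\big[\Ent(V+Z_1)-\Ent(V+Z_t)\big],\qquad G=Y_r+Z_\tau .
\end{equation}
Then $0\le a\le C_0$ and $0\le\Delta\le\log(1/t)$. The vector $G$ is a coarse version of the relay's observation, which a genie will give to the destination. The first lemma bounds what the relay can add to it.

\begin{lemma}\label{lem:relay}
$\displaystyle\frac1nI(V;J|G)\le\log\frac{1+\tau}{1-t}-b(a+\Delta+1/\tau)$.
\end{lemma}

\begin{IEEEproof}
Write $Y_r=V'+Z_{1-t}$ with $V'=V+Z_t$, and let $U=(J,G)$. Then $V\to V'\to Y_r\to U$ is a Markov chain, and
\[
I(Y_r;U)-I(V';U)\le I(Y_r;U|V)\le na+n\log(1+1/\tau)\le n(a+1/\tau).
\]
Let $M=e^{[\Ent(Y_r)-I(V';U)]/n}$. Since $\Ent(V')=\Ent(Y_r)-n\Delta$, Proposition \ref{prop:epi} gives
\[
M\ge Me^{-\Delta-a-1/\tau}+\pi e(1-t).
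\]
Hence
\[
I(V;U)\le I(V';U)\le\Ent(Y_r)-n\log\pi e(1-t)-n\,b(a+\Delta+1/\tau).
\]
Now subtract $I(V;G)=\Ent(G)-n\log\pi e(1+\tau)\ge\Ent(Y_r)-n\log\pi e(1+\tau)$.
\end{IEEEproof}

The second lemma charges $\Delta$ to each user. Let $D$ be a random vector, possibly dependent on the inputs, and put $w_\nu=\E[|D_\nu|^2\,|\,\uH]$. We say that $D$ has \textit{order less than $x$} if, for some $x'<x$,
\[
w_\nu\le\rho^{x'}\Phi_\nu\Big(1+\sum\nolimits_ip_{i,\nu}\Big)\quad\text{for all }\nu .
\]
Here $\Phi_\nu$ is a fixed function of the fading variables at time $\nu$, with $\E\log(1+\Phi_\nu)<\infty$. If $D$ has order less than $0$, then for every constant $\kappa>0$,
\begin{equation}\label{eq:negl}
\frac1n\sum_\nu\E\log(1+\kappa w_\nu)\le\E\log(1+\kappa\rho^{x'/2}\Phi)+\log\big(1+(K+1)\rho^{x'/2}\big)=o(1).
\end{equation}
This uses $1+yz\le(1+y)(1+z)$, Jensen's inequality, and dominated convergence.

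\begin{lemma}\label{lem:user}
Let $k$ be any user.
\begin{enumerate}
\item If $D$ has order less than $\alpha_k$, then $\frac1n\Ent(V_k+D)\le\log\pi e+\ell_{r,k}+o(1)$.
\item If $D$ has order less than $0$, then $\frac1n\Ent(V_k+D)\le\log\pi e+\ell_{r,k}-\Delta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\delta>0$ be arbitrary. By the Cauchy--Schwarz inequality, the conditional second moment of symbol $\nu$ of $V_k+D$ is at most
\[
|H_{r,k}|^2(p_{k,\nu}+\delta)\Big(1+\frac{w_\nu}{\delta|H_{r,k}|^2}\Big).
\]
The Gaussian maximum-entropy bound, Jensen's inequality, and \eqref{eq:negl} give the first claim.

For the second claim, add the noise $Z_t+Z_{\delta t}$ and reveal the two noisy summands separately:
\begin{align*}
\Ent(V_k+D)&\le I(V_k,D;\,V_k+Z_t+D+Z_{\delta t})+n\log\pi e(1+\delta)t\\
&\le I(V_k;V_k+Z_t)+I(D;D+Z_{\delta t})+n\log\pi e(1+\delta)t\\
&\le\Ent(V_k+Z_t)+n[\log(1+\delta)+o(1)] .
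\end{align*}
The last step uses \eqref{eq:negl}. Next let $N=Z_{1-t}$. The other users are independent of $V_k$, so data processing gives
\[
\Ent(V_k+Z_1)-\Ent(V_k+Z_t)=I(N;V_k+Z_t+N)\ge I(N;V+Z_t+N)=n\Delta .
\]
Finally, apply the first claim to $\Ent(V_k+Z_1)$.
\end{IEEEproof}

\begin{theorem}\label{th:outer}
For every $\epsilon>0$, all large $\rho$, and every $C_0$, we have $\cC\subseteq\cR(\epsilon)$.
\end{theorem}

\begin{IEEEproof}
By Fano's inequality, $nR_\cS\le I(X_\cS;J,Y_d|X_{\cS^c})+n\epsilon_n$ with $\epsilon_n\to0$. Let $Y_\cS$ and $G_\cS$ be $Y_d$ and $G$ with the signals of the users outside $\cS$ removed.

\textit{Direct cuts}: We have $I(X_\cS;J|Y_d,X_{\cS^c})\le I(Y_r;J)-na\le n(C_0-a)$. Also $Y_\cS=g_k(V_k+D)$, where
\[
D=\Big(\sum\nolimits_{i\in\cS\setminus\{k\}}g_iV_i+Z_d\Big)\big/g_k .
\]
The terms of $D$ have exponents $\beta_i-\gamma_k$ and $-\gamma_k$. All of these are less than $\alpha_k$, and all are negative if $k$ is exposed. Since $\E\log|g_k|^2+\ell_{r,k}=\ell_{d,k}$, Lemma \ref{lem:user} gives
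\begin{equation}\label{eq:direct}
\tfrac1nI(X_\cS;Y_d|X_{\cS^c})\le\ell_{d,k}-e_\cS\Delta+o(1).
\end{equation}
Thus $R_\cS\le A_\cS-a-e_\cS\Delta+o(1)+\epsilon_n$.

\textit{Joint cuts with $\mu_\cS=1$}: Given $(V,G)$, the variable $J$ is independent of $(X_\cK,Y_d)$. Hence
\begin{equation}\label{eq:split}
I(X_\cS;J,Y_d|X_{\cS^c})\le I(X_\cS;G,Y_d|X_{\cS^c})+I(V;J|G).
\end{equation}
The first term on the right equals $\Ent(G_\cS,Y_\cS)-n\log[(\pi e)^2(1+\tau)]$. We claim that
\begin{equation}\label{eq:claim}
\tfrac1n\Ent(G_\cS,Y_\cS)\le2\log\pi e+B_\cS-e'_\cS\Delta+o(1).
\end{equation}
Together with \eqref{eq:split} and Lemma \ref{lem:relay}, this yields
\[
R_\cS\le B_\cS-b(a+\Delta+1/\tau)-e'_\cS\Delta-\log(1-t)+o(1)+\epsilon_n .
\]

If $\cS=\{j\}$ with $j$ near, then $\Ent(G_\cS,Y_\cS)\le\Ent(G_\cS)+\Ent(Y_\cS-g_jG_\cS)$. The vector $Y_\cS-g_jG_\cS$ is Gaussian with variances $1+(1+\tau)|g_j|^2$, and $\gamma_j<0$. So \eqref{eq:claim} follows from Lemma \ref{lem:user}.

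Now let $|\cS|\ge2$. At each time put $g=g_j$ if $|g_j|\le|g_k|/2$, and $g=0$ otherwise. Define
\[
W=\frac{Y_\cS-gG_\cS}{g_k-g}=V_k+D,\qquad
D=\frac{\sum_{i\in\cS\setminus\{k\}}(g_i-g)V_i+Z_d-g(Z_r+Z_\tau)}{g_k-g}.
\]
Here $|g_k-g|\ge|g_k|/2$. The coefficient of $V_j$ in $D$ vanishes unless $|2g_j/g_k|>1$. It is therefore at most $|2g_j/g_k|^p$ for every $p\ge1$, so this term has arbitrarily negative order. The other terms of $D$ have exponents at most
\[
\max\{\beta_i,\alpha_i+\gamma_j\}-\gamma_k,\qquad -\gamma_k,\qquad \gamma_j-\gamma_k .
\]
By \eqref{eq:pair}, all of these are less than both $\alpha_j$ and $\alpha_k$. All are negative if $k$ is exposed. It also follows that $G_\cS-W=V_j+D'$ with $D'$ of order less than $\alpha_j$. A linear change of variables gives
\[
\Ent(G_\cS,Y_\cS)\le\Ent(V_j+D')+\Ent(V_k+D)+n\,\E\log|g_k-g|^2 .
\]
The last expectation is at most $\E\log|g_k|^2+2\E\log(1+|g_j/g_k|)=\E\log|g_k|^2+o(1)$. Applying Lemma \ref{lem:user} to users $j$ and $k$ proves \eqref{eq:claim}.

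\textit{A single far user $k$}: Give $Y_r$ to the destination. This adds at most $\E\log(1+|g_k|^{-2})=o(1)$ to \eqref{eq:direct}. Thus $R_k\le B_{\{k\}}-\Delta+o(1)+\epsilon_n$.

The same $(a,\Delta)$ appears in all cuts. Let $n\to\infty$ along a subsequence on which this pair converges. Then \eqref{eq:R1} and \eqref{eq:R2} hold for $(a+1/\tau,\Delta)$, with error at most $1/\tau-\log(1-t)+o(1)$. This is below $\epsilon$ for suitable $t$ and $\tau$ and all large $\rho$.
\end{IEEEproof}

\subsection{Sum-Capacity}

\begin{theorem}\label{th:sum}
Let $A=A_\cK$ and $B=B_\cK$. Uniformly in $C_0$, the sum-capacity of a $K$-user ergodic fading orthogonal MARC with generic exponents is as follows.

\textit{Type I}: $\ C_{\rm sum}=\min\{A,B\}+o(1)$.

\textit{Type II}:
\begin{equation}\label{eq:typeII}
C_{\rm sum}=o(1)+\begin{cases}
A, & A\le B-\log4,\\
\tfrac12(A+B)-\log2, & B-\log4\le A\le B,\\
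-\log(e^{-A}+e^{-B}), & A\ge B .
\end{cases}
\end{equation}

\textit{Type III}: $\ C_{\rm sum}=-\log(e^{-A}+e^{-B})+o(1)$.
\end{theorem}

\begin{IEEEproof}
At most one user is exposed in the two cuts of $\cK$. Take it as $k_0$. Theorem \ref{th:inner}, Lemma \ref{lem:poly}, and Theorem \ref{th:outer} give
\[
C_{\rm sum}=\sup_{a,\Delta}\ \min\big\{A-a-e_\cK\Delta,\ B-b(a+\Delta)-e'_\cK\Delta\big\}+o(1).
\]
For type I, take $a=0$ and let $\Delta$ grow.

For type III, replacing $(a,\Delta)$ by $(a+\Delta,0)$ lowers neither term. The two terms are then equal at the optimum, and $e^{-a}+e^{-b(a)}=1$ gives the formula.

For type II, note that $u+b(u)=-\log[e^{-u}(1-e^{-u})]$ has its minimum $\log4$ at $u=\log2$ and increases afterwards. So the least value of $\Delta+b(a+\Delta)$ is $\log4-a$ for $a\le\log2$, and $b(a)$ for $a\ge\log2$. Optimizing over $a\ge0$ gives \eqref{eq:typeII}.
\end{IEEEproof}

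\begin{remark}
Inside the middle range of \eqref{eq:typeII}, both modes run with $s=1$, and the relay compresses in a fraction $1-(B-A)/\log4$ of the blocks. This is strictly better than either mode alone. DF is limited to $\max_k\ell_{r,k}+o(1)$, so its distance from capacity can grow without bound.
\end{remark}

\begin{corollary}
Over all orthogonal Gaussian MARCs, with any SNRs, fading laws, and link rates, the supremum of the cutset bound on the sum-rate minus the sum-capacity is exactly $\log2$. It is approached by two-user channels without fading.
\end{corollary}

\begin{IEEEproof}
The upper bound is the known one. Use Gaussian inputs with the power policy of the cutset bound, and compress with $s=1$. Each cut loses at most $\log2$, and Lemma \ref{lem:poly} applies. For the lower bound, take constant gains of type II or III and choose $C_0$ so that $A=B$. The cutset bound is $B+o(1)$, while $C_{\rm sum}=B-\log2+o(1)$.
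\end{IEEEproof}

\subsection{Capacity Region}

\begin{theorem}\label{th:region}
Suppose that at most one of the $K$ users is far. Then for every $\epsilon>0$, all large $\rho$, and every $C_0$,
\[
\cR(-\epsilon)\subseteq\cC\subseteq\cR(\epsilon).
\]
\end{theorem}

\begin{IEEEproof}
Only a far user can be exposed. Taking it as $k_0$ makes Theorem \ref{th:inner} apply to all cuts. Combine this with Proposition \ref{prop:cf} and Theorem \ref{th:outer}.
\end{IEEEproof}

\begin{remark}
If all users are near, no user is exposed, and the whole cutset region is attained up to $o(1)$ for every $C_0$. For two users, Theorem \ref{th:region} covers both the source--relay clustered and the partially clustered topologies of \cite{SLMP}.
\end{remark}

\subsection{Illustration of Results}

Consider the partially clustered two-user MARC in which user 1 is far and user 2 is near. It is of type III if $\gamma_1>\beta_2$, and of type II otherwise. Define the slacks of the cutset bounds by
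\[
x_1=\ell_{d,1}-R_1,\quad x_2=\ell_{r,2}-R_2,\quad y_2=\ell_{d,2}+C_0-R_2,\quad y=A-R_1-R_2 .
\]
Eliminating $a$ and $\Delta$ shows that $\cR(0)$ is described by the nonnegativity of the slacks and one further constraint,
\begin{equation}
e^{-x_2}+\exp\big(-\min\{x_1+C_0,\ x_1+y_2,\ y+(1-e_\cK)x_1\}\big)\le1 .
\end{equation}
Suppose that the cutset region has a corner $x_2=y=0$ at which $x_1$, $y_2$, and $C_0$ are large. For type II this corner is attained. For type III it is rounded off by the curve $e^{-x_2}+e^{-y}=1$. The cutset region is thus not attained on an open set of exponents.

The three formulas of Theorem \ref{th:sum} differ only when $A-B=O(1)$. This is where a system with an optimized $\theta$ operates. Let channel 2 have exponent $\beta_0>\beta^*=\max_k\beta_k$, and let $\sigma=\max_{j\ne k}(\alpha_j+\beta_k)$. Per unit of total bandwidth, the two cuts have pre-logs $\theta\beta^*+(1-\theta)\beta_0$ and $\theta\sigma$. The best $\theta$ is therefore within $O(1/\log\rho)$ of $\theta^*=\beta_0/(\beta_0+\sigma-\beta^*)$.

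A change of $\theta$ of that size trades one cut against the other. Up to $o(1)$, it preserves their average with weights $\omega=\sigma/(\sigma+\beta_0-\beta^*)$ and $1-\omega$. So the gap between the optimized cutset bound and the optimized sum-capacity tends to
\[
\theta^*\inf_{a,\Delta}\big[\omega(a+e_\cK\Delta)+(1-\omega)(b(a+\Delta)+e'_\cK\Delta)\big].
\]
The infimum is $0$ for type I, and the binary entropy of $\omega$ for type III. For type II it is the binary entropy of $\omega$ when $\omega\le1/2$, attained by compression. It is $(1-\omega)\log4$ when $\omega\ge1/2$, attained by lattice decoding.

\section{Full-Duplex Generalization}\label{sec:fd}

In the full-duplex MARC \cite{KvW} there is no channel 2, and
\begin{equation}
Y_d=\sum_kH_{d,k}X_k+H_{d,0}X_0+Z_d,\qquad H_{d,0}=\rho^{\beta_0/2}F_{d,0} .
\end{equation}
The relay input $X_0$ has unit power and depends strictly causally on $Y_r$. We assume that $\beta_0>0$ differs from every $\beta_k$ and $\gamma_k$. It may equal $\alpha_j+\beta_k$. In Definition \ref{def:cuts}, put $A_\cS=\max\{\ell_{d,k},\ell_{d,0}\}$, where $\ell_{d,0}=\E\log|H_{d,0}|^2$. For exposure in a direct cut, require also that $\gamma_k>\beta_0$.

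\begin{theorem}
With these definitions, Theorems \ref{th:inner}--\ref{th:region} hold for the full-duplex MARC.
\end{theorem}

\begin{IEEEproof}
\textit{Inner bounds}: Let $X_0$ be i.i.d.\ Gaussian and independent of the users. Proposition \ref{prop:cf} holds \cite[Th.~1]{NNC} with two changes. The first two terms of \eqref{eq:f1} become $I(T_\cS,X_0;Y_d|T_{\cS^c},\uH,Q)$, and the other mutual informations are conditioned on $X_0$. Include $F_{d,0}$ in the definition of a typical state, and shrink $\eta$ below all $|\beta_0-\beta_k|$ and $|\beta_0-\gamma_k|$.

The joint cuts are unchanged. In a direct cut with $\beta_0>\beta_k$, the relay alone supplies $\ell_{d,0}$. If $\beta_0<\beta_k$, the earlier bounds apply. When moreover $\beta_0>\gamma_k$, the Gaussian term $H_{d,0}X_0$ serves as the filler in the proof of Lemma \ref{lem:fill}.

Lemma \ref{lem:poly} also holds, with $f_0$ conditioned on $X_0$. For large $\rho$ the term $I(X_0;Y_d|T_\cK,\uH,Q)$ exceeds the last term of \eqref{eq:f1}, so $f_1$ is a polymatroid rank function. The inequality $f_1(\cS)+f_0(\cS^c)\ge f_1(\cK)$ follows from the chain rule and independence.

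\textit{Outer bounds}: Put $J=H_{d,0}X_0+Z_d$, and define $a$, $\Delta$, and $G$ as before. Lemma \ref{lem:relay} still holds, and $\Ent(Y_d|X_\cK)=\Ent(J|X_\cK)=n(a+\log\pi e)$.

For a direct cut we must bound $\Ent(\sum_{i\in\cS}g_iV_i+J)$. If $\beta_0<\beta_k$, the relay signal is one more term of $D$, with exponent $\beta_0-\gamma_k$. Lemma \ref{lem:user} allows dependent terms, and we count the relay's power among the $p_{i,\nu}$. If $\beta_0>\beta_k$, apply the first part of that lemma with $H_{d,0}X_0$ in place of $V_k$. In both cases \eqref{eq:R1} follows.

For a joint cut with $\mu_\cS=1$, let $Y^\circ=\sum_{i\in\cS}g_iV_i+Z_\kappa$ for a constant $\kappa>0$. Adding $Z_\kappa$ and revealing the two summands separately gives
\[
\Ent(Y_d|G,X_{\cS^c})\le\Ent(Y^\circ+J|G,X_{\cS^c})\le I(X_\cS;Y^\circ|G,X_{\cS^c})+\Ent(J|G)+n\log(1+\kappa).
\]
Since $\Ent(Y_d|G,X_\cK)=\Ent(J|G,V)$, we obtain in place of \eqref{eq:split}
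\[
I(X_\cS;Y_d|X_{\cS^c})\le I(X_\cS;G,Y^\circ|X_{\cS^c})+I(V;J|G)+n\log(1+\kappa).
\]
If $|\cS|\ge2$, then \eqref{eq:claim} holds for $(G_\cS,Y^\circ)$ with the same proof. The noise entropy that is subtracted is larger by $n\log\kappa$. The net extra cost is $\log(1+1/\kappa)$, and we take $\kappa$ large. For a single near user, the right side of \eqref{eq:claim} also gains $\log\kappa$. The net extra cost is $\log(1+\kappa)$, and we take $\kappa$ small.

For a single far user, giving $Y_r$ to the destination removes $X_0$, and the earlier argument applies. Theorems \ref{th:sum} and \ref{th:region} follow as before.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

We have found the sum-capacity of the $K$-user fading MARC up to a vanishing error, for generic SNR exponents and any relay link rate. We have also found the capacity region when at most one user is far. The best relaying strategy depends on whether a user is exposed:
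\begin{itemize}
\item if no user is exposed, the relay should decode a lattice sum;
\item if a user is exposed only in the joint cut, the relay should decode a lattice sum over a slow link, compress over a fast link, and time-share in between;
\item if a user is exposed in both cuts, the relay should compress.
\end{itemize}

These formulas are asymptotic, and two cases are not settled. The first is that of tied exponents, which includes scaling all SNRs by a common factor. The second is the full region with two or more far users. Theorem \ref{th:outer} charges each such user the same $\Delta$, whereas in the lattice mode they must share the variance $\sum_ks_k$. Closing this gap seems to require a new entropy inequality for sums of signals that lie near a common lattice.

\appendix[Proofs of Lemmas \ref{lem:lat} and \ref{lem:fill}]

\begin{IEEEproof}[Proof of Lemma \ref{lem:lat}]
By scaling, assume $c=1$. By \cite{Pol}, there are lattices in $\mathbb{C}^m$ with $\log v\le m(\log\pi e+\delta/2)$ for which $P_e=\Pr[q_\Lambda(W)\ne0]$ decays exponentially in $m$. Both $v$ and $P_e$ are continuous in the basis, so we may take the basis to be rational. Then $\Lambda$ contains $L\mathbb{Z}[\mathrm{i}]^m$ for some integer $L$.

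For large $m$ the minimum distance is at least $1$, since otherwise $P_e$ would be bounded away from zero. Given an error, $q_\Lambda(W)$ has second moment at most $4m/P_e$, because $\|q_\Lambda(W)\|\le2\|W\|$. Add an independent vector that is uniform on a ball of radius $1/2$, whose volume is $(\pi/4)^m/m!$. The Gaussian maximum-entropy bound then shows that the entropy of $q_\Lambda(W)$ given an error is at most $m\log(c_0m/P_e)$, for an absolute constant $c_0$. Hence
\[
\Ent(q_\Lambda(W))\le\log2+P_e\,m\log(c_0m/P_e),
\]
which is at most $\delta m$ for large $m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:fill}]
The vector $Y'$ is a sum of independent terms, and dropping any of them can only lower its entropy. Put $U=(g_k-g)\lambda_k$ and $\tilde U=(g_k-g)\tilde V_k$. Since $g/g_k\to0$,
\begin{equation}\label{eq:Ut}
\tfrac1m\Ent(\tilde U)=\log\pi e+\langle\log|H_{d,k}|^2\rangle-O(\delta)-o(1).
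\end{equation}

\textit{User $k$ is exposed}: Keep only $U+g_kN_k=(g_k-g)(\lambda_k+N')$. The symbols of $N'$ are independent and Gaussian, with variances $s_k(1+o(1))\le c$. Adding further noise to reach variance $c$ and applying $q_\Lambda$ shows that $\Ent(\lambda_k|\lambda_k+N')\le\delta m$. By \eqref{eq:Hlam},
\begin{align*}
\Ent(\lambda_k+N')&=\Ent(\lambda_k)+\Ent(N')-\Ent(\lambda_k|\lambda_k+N')\\
&\ge\Ent(\tilde V_k)-m\big[\log(c/s_k)+2\delta+o(1)\big].
\end{align*}
Together with \eqref{eq:Ut}, this proves the claim.

\textit{User $k$ is not exposed}: We use a general bound. Suppose that $|U_\nu-\tilde U_\nu|\le z_\nu$, and that $W$ is independent of $(U,\tilde U)$ with $\E|W_\nu|^2=w_\nu$. Then
\begin{align*}
\Ent(U+W)&=\Ent(\tilde U)-\Ent(\tilde U|U+W)+\Ent(U+W|\tilde U)\\
&\ge\Ent(\tilde U)-\Ent(U-\tilde U+W)+\Ent(W)\\
&\ge\Ent(\tilde U)-\sum\nolimits_\nu\log\pi e(\sqrt{w_\nu}+z_\nu)^2+\Ent(W).
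\end{align*}
Call $W$ a \textit{filler} for $U$ if $\Ent(W)\ge\sum_\nu\log\pi ew_\nu-o(1)$ and $z_\nu^2/w_\nu\to0$ for each $\nu$. In that case $\Ent(U+W)\ge\Ent(\tilde U)-o(1)$. Here $z_\nu=L|g_k-g|$, so by \eqref{eq:Ut} it suffices to find a filler among the other terms of $Y'$.

If $\gamma_k<0$, then $Z_d$ is a filler. Otherwise some user $i$ violates the exposure condition of Definition \ref{def:cuts}. If $\gamma_i>\gamma_k$, then $g_iN_i$ is a filler. If $\gamma_i<\gamma_k$, then $|g_i-g|=(1+o(1))\max\{|g_i|,|g|\}$ by genericity, and so
\[
\frac{|g_i-g|}{|g_k|}\to0,\qquad \frac{|(g_i-g)H_{r,i}|}{|g_k|}\to\infty .
\]
The second limit is exactly the violated condition. Take $W=(g_i-g)\lambda_i+g_kN_k$. By the first limit, $g_kN_k$ is a filler for $(g_i-g)\lambda_i$, so $\Ent(W)\ge\Ent((g_i-g)\tilde V_i)-o(1)$. By the second limit, the second moments of $W$ equal those of the Gaussian vector $(g_i-g)\tilde V_i$ up to a factor $1+o(1)$, and they dominate $z_\nu^2$. Hence $W$ is a filler for $U$.
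\end{IEEEproof}

\end{document}
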